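\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Zi}{\mathbb{Z}_+^{(\infty)}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title[The quasi-Beurling decomposition theorem]{A short proof of the quasi-Beurling decomposition theorem for doubly commuting sequences of $C_{\cdot0}$-contractions}
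\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dan and Guo determined which doubly commuting sequences of $C_{\cdot0}$-contractions are direct sums of sequences of quasi-Beurling type. We give a short, elementary proof of their theorem. Each summand is obtained as the closure of a space of vectors defined by one square-summability condition. Telescoping sums compute the projection onto such a space, and the Cauchy--Schwarz inequality shows that any two of these spaces are equal or orthogonal. The proof uses no function theory in infinitely many variables.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A Hilbert space contraction $T$ belongs to the class $C_{\cdot0}$ when the powers of $T^*$ tend strongly to zero. In the theory of B. Sz.-Nagy and C. Foias \cite{SNFBK}, such an operator is modelled by a compression of the shift on a vector-valued Hardy space over the unit disk $\D$. A family $(T_n)$ is doubly commuting when $T_n$ commutes with $T_m$ and $T_m^*$ for all $m\neq n$. For finite doubly commuting families of $C_{\cdot0}$-contractions there is a similar model over the polydisc; see T. Bhattacharyya, E. K. Narayanan and J. Sarkar \cite{BNS}. It rests on an identity which recovers the norm of a vector from the defect operator.

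H. Dan and K. Guo \cite{DG} found that this identity can fail for infinite sequences, and that it can sometimes be restored by applying an automorphism of $\D$ to each operator. Their main theorem \cite[Theorem 1.3]{DG} describes the direct sums of the sequences for which this is possible. Their proof is the only one known to us, and it draws on seven preparatory lemmas (we refer to the arXiv version throughout). It locates copies of the Hardy space in infinitely many variables inside the dilation space. These copies are compared by means of the irreducibility of the coordinate multiplications and an earlier result on submodules generated by M\"obius factors. The decomposition is then carried back to the original space, which for this purpose is written as an intersection of auxiliary subspaces.

More recently, B. K. Das and S. Rastogi \cite{DR} extended the case of one summand and no automorphisms \cite[Corollary 1.4]{DG} to sequences satisfying Brehmer's positivity condition. Their tail defect operators also appear below.

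In this paper we prove the full theorem by constructing and comparing the summands directly in the original space. Apart from textbook facts, we quote only the existence of regular dilations, which is already needed to state the theorem.

\subsection{Statements of the main results}
We keep the notation of \cite{DG} and, as there, take all Hilbert spaces to be separable. Write $\DC(\cH)$ for the set of doubly commuting sequences $\bT=(T_1,T_2,\dots)$ of $C_{\cdot0}$-contractions on $\cH$, and $\DP(\cH)$ for the subset of those consisting of isometries. Multi-indices $\alpha\in\Zi$ are finitely supported sequences of nonnegative integers, $e_n$ is the $n$-th unit multi-index, and $\bT^\alpha=\prod_nT_n^{\alpha_n}$. Closed linear spans are denoted by $\bigvee$, and $[E]_\bT=\bigvee_\alpha\bT^\alpha E$. The defect operator and the defect space of $\bT^*$ are
$$D_{\bT^*}=\prod_{n=1}^\infty(I-T_nT_n^*)^{1/2},\qquad \fD_{\bT^*}=\overline{D_{\bT^*}\cH}.$$
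Here and below, an infinite product of commuting positive contractions is the strong limit of its decreasing partial products.

Let $\varphi_a(z)=(a-z)/(1-\bar az)$ for $a\in\D$. For $\lambda\in\D^\infty=\D\times\D\times\cdots$, put
$$\Phi_\lambda(\bT)=(\varphi_{\lambda_1}(T_1),\varphi_{\lambda_2}(T_2),\dots),\qquad \Phi_\lambda^\alpha(\bT)=\Phi_\lambda(\bT)^\alpha.$$
The map $\Phi_\lambda$ preserves both $\DC(\cH)$ and $\DP(\cH)$. Every $\bT\in\DC(\cH)$ has a minimal regular isometric dilation $\bV\in\DP(\cK)$. These facts are reviewed in Section 2.

\begin{defn}[\cite{DG}]
We call $\bV\in\DP(\cK)$ \emph{of Beurling type} when $[\fD_{\bV^*}]_\bV=\cK$, and \emph{of quasi-Beurling type} when at least one of the sequences $\Phi_\lambda(\bV)$, $\lambda\in\D^\infty$, is of Beurling type. Either term is applied to $\bT\in\DC(\cH)$ when it applies to the minimal regular isometric dilation of $\bT$. A \emph{decomposition of quasi-Beurling type} of $\bT$ is a splitting of $\cH$ into an orthogonal sum of jointly reducing subspaces, on each of which $\bT$ is of quasi-Beurling type.
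\end{defn}

\begin{thm}[Dan--Guo]\label{main}
For $\bT\in\DC(\cH)$, these three conditions are equivalent:
\begin{itemize}
\item[(1)] $\bT$ admits a decomposition of quasi-Beurling type;
\item[(2)] given $x\in\cH$, one can find $\lambda^{(1)},\lambda^{(2)},\ldots\in\D^\infty$ with
\begin{equation}\label{mainid}
\|x\|^2=\sum_{k=1}^\infty\sum_{\alpha\in\Zi}\|D_{\Phi_{\lambda^{(k)}}(\bT)^*}\Phi_{\lambda^{(k)}}^\alpha(\bT)^*x\|^2;
\end{equation}
\item[(3)] $\bigvee_{\lambda\in\D^\infty}\fD_{\Phi_\lambda(\bT)^*}=\cH$.
\end{itemize}
When they hold, a single sequence $(\lambda^{(k)})$ serves for every $x$ in \eqref{mainid}.
\end{thm}

The proof is organized around the linear spaces
\begin{equation}\label{spaces}
\cN(\bT)=\Big\{x\in\cH:\sum_{n=1}^\infty\|T_n^*x\|^2<\infty\Big\},\qquad \cH_\lambda=\overline{\cN(\Phi_\lambda(\bT))}.
\end{equation}
We establish three facts about them.
\begin{itemize}
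\item The inner sum in \eqref{mainid} is the squared norm of the projection of $x$ onto $\cH_{\lambda^{(k)}}$ (Lemma \ref{projection}).
\item $\bT$ is of quasi-Beurling type exactly when some $\cH_\lambda$ equals $\cH$ (Lemma \ref{criterion}).
\item Any two of the spaces $\cH_\lambda$ are equal or orthogonal (Lemma \ref{dichotomy}).
\end{itemize}

The same facts yield \cite[Corollary 1.4]{DG}, to which we add condition (5). Let $\D_2^\infty=\D^\infty\cap\ell^2$. The Hardy space $H^2_{\mathcal E}(\D_2^\infty)$ consists of the series $\sum_\alpha\zeta^\alpha x_\alpha$ with square-summable coefficients in a Hilbert space $\mathcal E$, and $\mathbf M_\zeta$ is the sequence of multiplications by $\zeta_1,\zeta_2,\dots$ on it.

\begin{cor}\label{BT}
For $\bT\in\DC(\cH)$, these five conditions are equivalent:
\begin{itemize}
\item[(1)] $\bT$ is of Beurling type;
\item[(2)] up to joint unitary equivalence, the minimal regular isometric dilation of $\bT$ is $\mathbf M_\zeta$ on some $H^2_{\mathcal E}(\D_2^\infty)$;
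\item[(3)] $\|x\|^2=\sum_{\alpha\in\Zi}\|D_{\bT^*}\bT^{*\alpha}x\|^2$ for all $x\in\cH$;
\item[(4)] $\bigvee_{\lambda\in\D_2^\infty}\fD_{\Phi_\lambda(\bT)^*}=\cH$;
\item[(5)] $\cN(\bT)$ is dense in $\cH$.
\end{itemize}
\end{cor}

Several ingredients come from earlier work. Lemma \ref{dilation} is known \cite[Lemma 2.1]{DG}, and we prove it by the computation in \cite[Theorem 2.1]{DR}, which goes back to B. Solel \cite{So}. The expansion of the limit of the tail defect operators as a sum over $\alpha$ is \cite[Lemma 3.1]{DR}. That paper also gives a sufficient condition for Beurling type, and we claim no novelty for the sufficiency of (5). The comparison of defects in Lemma \ref{criterion} is a form of \cite[Lemma 2.6]{DG}, and the summability relation between points of $\D^\infty$ in Lemma \ref{dichotomy} is the one used in \cite{DG}.

The simplification comes from identifying the summands with the spaces \eqref{spaces}, which makes Lemma \ref{dichotomy} an elementary estimate. These steps have classical analogues. The space $\cN(\bT)$ imitates the form domain of the number operator, which is used to recognize Fock representations \cite{DDR,Ch}. The alternative ``equal or orthogonal'' parallels the theorems of J. von Neumann \cite{vN} and S. Kakutani \cite{Ka} on infinite products. Separating vectors by averages of operators that act at different sites is the method of macroscopic observables \cite{He}.

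\section{Some preparations}
The first two subsections review the standard material behind the definitions. The third proves the three facts listed above.

\subsection{The minimal regular isometric dilation}
A commuting sequence $\bV$ of isometries on $\cK\supseteq\cH$ is a \emph{regular isometric dilation} of $\bT$ if $\bT^{*\alpha}\bT^\beta=P_\cH\bV^{*\alpha}\bV^\beta|_\cH$ whenever $\alpha$ and $\beta$ have disjoint supports. It is \emph{minimal} if $[\cH]_\bV=\cK$. Every doubly commuting family of contractions has a regular dilation consisting of unitaries \cite[Chapter I, Section 9]{SNFBK}. Restricting it to the invariant subspace generated by $\cH$ gives a minimal regular isometric dilation. After cancelling common isometric factors, regularity reads
\begin{equation}\label{gram}
\langle\bV^\beta h,\bV^\alpha g\rangle=\langle\bT^{*(\alpha-\beta)^+}\bT^{(\beta-\alpha)^+}h,g\rangle
\end{equation}
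for all $h,g\in\cH$ and $\alpha,\beta\in\Zi$, where $+$ denotes the entrywise positive part. In particular, the minimal dilation is unique up to unitary equivalence.

\begin{lem}\label{dilation}
Let $\bV$, acting on $\cK$, be the minimal regular isometric dilation of $\bT\in\DC(\cH)$. Then $\bV\in\DP(\cK)$ and $V_n^*|_\cH=T_n^*$ for all $n$.
\end{lem}

\begin{proof}
Let $h,g\in\cH$ and $\beta_n=0$. Replacing $\alpha$ by $\alpha+e_n$ in \eqref{gram} inserts one factor $T_n^*$ on the right side, and this factor commutes with $\bT^{(\beta-\alpha)^+}$. Thus $\langle\bV^\beta h,V_n\bV^\alpha g\rangle=\langle\bV^\beta T_n^*h,\bV^\alpha g\rangle$. By minimality this proves the first case of
$$V_n^*\bV^\beta h=\begin{cases}\bV^\beta T_n^*h,&\beta_n=0,\\ \bV^{\beta-e_n}h,&\beta_n\geq1,\end{cases}$$
and the second case is clear. Taking $\beta=0$ gives $V_n^*|_\cH=T_n^*$. The formula also shows that $V_n^*V_m=V_mV_n^*$ for $m\neq n$, and that $V_n^{*k}\to0$, on the vectors $\bV^\beta h$. These vectors span a dense subspace of $\cK$.
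\end{proof}

\subsection{Some basic properties of M\"obius transforms}
For a contraction $T$ and $a\in\D$, multiplying out gives
\begin{equation}\label{mobius}
I-\varphi_a(T)\varphi_a(T)^*=(1-|a|^2)(I-\bar aT)^{-1}(I-TT^*)(I-aT^*)^{-1}.
\end{equation}
This identity and its counterpart for $T^*$ show that $\varphi_a$ preserves contractions and isometries. It also preserves $C_{\cdot0}$. Indeed, for $T\in C_{\cdot0}$ the isometry $x\mapsto\sum_{k\geq0}z^k(I-TT^*)^{1/2}T^{*k}x$ identifies $T^*$ with a restriction of $M_z^*$ on a vector-valued Hardy space over $\D$, and hence $\varphi_a(T)^*$ with a restriction of $M_{\varphi_a}^*$. The isometry $M_{\varphi_a}$ is pure, since a nonzero holomorphic function cannot vanish to infinite order at $a$. Therefore $\Phi_\lambda$ preserves $\DC(\cH)$ and $\DP(\cH)$.

Each $\varphi_a$ is an involution, and two automorphisms of $\D$ with the same zero differ by a unimodular factor. Hence
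\begin{equation}\label{compose}
\Phi_\mu(\bT)\doteq\Phi_c(\Phi_\lambda(\bT))\quad\text{when } c_n=\varphi_{\lambda_n}(\mu_n)\text{ for all }n,
\end{equation}
where $\doteq$ means termwise equality up to unimodular scalars. Such scalars change neither the defect operator nor the space $\cN(\cdot)$.

\subsection{Three lemmas for the proof}
Let $\bT\in\DC(\cH)$. Since $T_m$ and $T_m^*$ commute with $\varphi_{\lambda_n}(T_n)^*$ for every $n\neq m$, they map $\cN(\Phi_\lambda(\bT))$ into itself. Thus
\begin{equation}\label{reduces}
\cH_\lambda\text{ reduces }\bT\text{ for every }\lambda\in\D^\infty.
\end{equation}

For $\bS\in\DC(\cH)$, let $P_\bS$ be the orthogonal projection onto $\overline{\cN(\bS)}$, and define the tail defect operators
$$\Delta_N(\bS)=\prod_{n>N}(I-S_nS_n^*),\qquad N\geq0.$$

\begin{lem}\label{projection}
If $\bS\in\DC(\cH)$, then $\Delta_N(\bS)\to P_\bS$ strongly, and
\begin{equation}\label{parseval}
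\|P_\bS x\|^2=\sum_{\alpha\in\Zi}\|D_{\bS^*}\bS^{*\alpha}x\|^2,\qquad x\in\cH.
\end{equation}
Consequently $\overline{\cN(\bS)}=[\fD_{\bS^*}]_\bS$.
\end{lem}

\begin{proof}
Write $A_n=I-S_nS_n^*$ and $\Delta_N=\Delta_N(\bS)$. These are mutually commuting positive contractions, and $\Delta_N$ increases strongly to a positive contraction $Q$. We have the telescoping sum
$$I-\Delta_N=\sum_{n>N}S_nS_n^*\,A_{N+1}\cdots A_{n-1},$$
in which $\Delta_N^2\leq A_{N+1}\cdots A_{n-1}\leq I$ (an empty product is $I$). Therefore
\begin{equation}\label{sandwich}
\sum_{n>N}\|S_n^*\Delta_Nx\|^2\leq\langle(I-\Delta_N)x,x\rangle\leq\sum_{n>N}\|S_n^*x\|^2,\qquad x\in\cH.
\end{equation}
The left inequality gives $\Delta_N\cH\subseteq\cN(\bS)$, so $Q\cH\subseteq\overline{\cN(\bS)}$. For $x\in\cN(\bS)$, the right inequality gives $\langle(I-Q)x,x\rangle=0$, so $Qx=x$. As $Q$ is self-adjoint, $Q=P_\bS$.

Next, $\Delta_{N-1}=\Delta_N-S_N\Delta_NS_N^*$ for $N\geq1$, and $S_N^{*k}\to0$ strongly. A second telescoping sum thus gives
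$$\langle\Delta_Nx,x\rangle=\sum_{k=0}^\infty\langle\Delta_{N-1}S_N^{*k}x,S_N^{*k}x\rangle.$$
Since $\Delta_0=D_{\bS^*}^2$, induction yields $\langle\Delta_Nx,x\rangle=\sum_{\alpha\in\mathbb Z_+^N}\|D_{\bS^*}\bS^{*\alpha}x\|^2$. Letting $N\to\infty$ proves \eqref{parseval}. Finally, \eqref{parseval} shows that $P_\bS x=0$ exactly when $x\perp\bS^\alpha\fD_{\bS^*}$ for all $\alpha$, which is the last assertion.
\end{proof}

\begin{lem}\label{criterion}
Let $\bV\in\DP(\cK)$ be the minimal regular isometric dilation of $\bT\in\DC(\cH)$, and let $\lambda\in\D^\infty$. Then $\Phi_\lambda(\bV)$ is of Beurling type if and only if $\cH_\lambda=\cH$.
\end{lem}

\begin{proof}
Put $\bS=\Phi_\lambda(\bT)$ and $\bW=\Phi_\lambda(\bV)$. Lemma \ref{dilation} and the power series of $\varphi_{\lambda_n}$ give $W_n^*|_\cH=S_n^*$. For $x\in\cH$ and a finite set $F$ of indices, the quantity
$$\Big\langle\prod_{n\in F}(I-S_nS_n^*)x,x\Big\rangle=\sum_{G\subseteq F}(-1)^{|G|}\Big\|\prod_{n\in G}S_n^*x\Big\|^2$$
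is therefore unchanged when $\bS$ is replaced by $\bW$. Hence $\langle\Delta_N(\bS)x,x\rangle=\langle\Delta_N(\bW)x,x\rangle$, and $\|P_\bS x\|=\|P_\bW x\|$ by Lemma \ref{projection}. So $\cH_\lambda=\cH$ if and only if $\cH\subseteq\overline{\cN(\bW)}$.

The space $\overline{\cN(\bW)}$ reduces $\bV$, by \eqref{reduces} applied to $\bV$. By minimality, it contains $\cH$ if and only if it equals $\cK$. By Lemma \ref{projection}, this says that $[\fD_{\bW^*}]_\bW=\cK$.
\end{proof}

\begin{lem}\label{dichotomy}
Let $\bT\in\DC(\cH)$ and $\lambda,\mu\in\D^\infty$, and put $c_n=\varphi_{\lambda_n}(\mu_n)$. If $\sum_n|c_n|^2<\infty$, then $\cH_\lambda=\cH_\mu$. Otherwise $\cH_\lambda\perp\cH_\mu$.
\end{lem}

\begin{proof}
Put $\bS=\Phi_\lambda(\bT)$ and $\bR=\Phi_c(\bS)$. Then $\cH_\lambda=\overline{\cN(\bS)}$, and $\cH_\mu=\overline{\cN(\bR)}$ by \eqref{compose}. The equation $(I-\bar c_nS_n)R_n=c_nI-S_n$ can be written as $R_n-c_nI=-S_n(I-\bar c_nR_n)$. Taking adjoints, we get
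\begin{equation}\label{approx}
\|R_n^*x-\bar c_nx\|\leq2\|S_n^*x\|,\qquad x\in\cH.
\end{equation}
If $\sum_n|c_n|^2<\infty$, this gives $\cN(\bS)\subseteq\cN(\bR)$. The reverse inclusion follows in the same way, because $\bS=\Phi_c(\bR)$.

Now suppose that $s_N=\sum_{n\leq N}|c_n|^2\to\infty$. Take $x\in\cN(\bS)$ and $y\in\cN(\bR)$, and for large $N$ set
$$X_N=\frac1{s_N}\sum_{n\leq N}c_nR_n^*.$$
By \eqref{approx} and the Cauchy--Schwarz inequality,
$$\|X_Nx-x\|^2\leq\frac4{s_N}\sum_{n=1}^\infty\|S_n^*x\|^2\to0,\qquad
\|X_Ny\|^2\leq\frac1{s_N}\sum_{n=1}^\infty\|R_n^*y\|^2\to0.$$
Since $\bR$ is doubly commuting, the mixed terms cancel in
$$X_NX_N^*-X_N^*X_N=\frac1{s_N^2}\sum_{n\leq N}|c_n|^2(R_n^*R_n-R_nR_n^*)\leq\frac1{s_N}I.$$
Thus $\|X_N^*y\|^2\leq\|X_Ny\|^2+\|y\|^2/s_N\to0$, and
\[
\langle x,y\rangle=\lim_{N\to\infty}\langle X_Nx,y\rangle=\lim_{N\to\infty}\langle x,X_N^*y\rangle=0.\qedhere
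\]
\end{proof}

\section{Dilation theory}
We restate the theorem with a fourth condition, through which the other three will be linked.

\medskip
\noindent\textbf{Theorem \ref{main}.} {\itshape For $\bT\in\DC(\cH)$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\bT$ admits a decomposition of quasi-Beurling type;
\item[(2)] every $x\in\cH$ satisfies \eqref{mainid} for some $\lambda^{(1)},\lambda^{(2)},\ldots\in\D^\infty$;
\item[(3)] $\bigvee_{\lambda\in\D^\infty}\fD_{\Phi_\lambda(\bT)^*}=\cH$;
\item[(4)] $\bigvee_{\lambda\in\D^\infty}\cH_\lambda=\cH$.
\end{itemize}
When they hold, a single sequence $(\lambda^{(k)})$ serves for every $x$.}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Leftrightarrow$(4). If a subspace $M$ reduces $\bT$, then $\bT|_M\in\DC(M)$ and
$$\cN(\Phi_\lambda(\bT|_M))=M\cap\cN(\Phi_\lambda(\bT)).$$
By Lemma \ref{criterion}, $\bT|_M$ is of quasi-Beurling type exactly when this intersection is dense in $M$ for some $\lambda$. So every summand in (1) lies in some $\cH_\lambda$, and (4) follows. Conversely, each $\cH_\lambda$ reduces $\bT$ by \eqref{reduces}, and the same criterion shows that $\bT|_{\cH_\lambda}$ is of quasi-Beurling type. Under (4), Lemma \ref{dichotomy} makes $\cH$ the orthogonal sum of the distinct nonzero spaces $\cH_\lambda$. This is (1).

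\medskip
(4)$\Rightarrow$(2). By separability there are at most countably many distinct nonzero spaces $\cH_\lambda$. List one point $\lambda^{(k)}$ for each of them. If the list is finite, continue it with points $\nu$ for which $\cH_\nu=\{0\}$. Such points exist: by Lemma \ref{dichotomy}, the constant sequences $\nu=(t,t,\dots)$, $0<t<1$, give mutually orthogonal spaces, and only countably many of these can be nonzero. Now $\cH=\bigoplus_{k=1}^\infty\cH_{\lambda^{(k)}}$. Applying \eqref{parseval} to each $\Phi_{\lambda^{(k)}}(\bT)$ and summing over $k$ gives \eqref{mainid} for all $x$ at once. This also proves the final assertion of the theorem.

\medskip
(2)$\Rightarrow$(3). Let $x$ be orthogonal to all the defect spaces in (3), so that $D_{\Phi_\mu(\bT)^*}x=0$ for all $\mu\in\D^\infty$. Fix $\lambda\in\D^\infty$ and $N\geq1$, and put $\bS=\Phi_\lambda(\bT)$. For $c=(c_1,\dots,c_N,0,0,\dots)\in\D^\infty$, formula \eqref{compose} with $\mu_n=\varphi_{\lambda_n}(c_n)$ gives $D_{\Phi_c(\bS)^*}x=0$. By \eqref{mobius} and double commutativity,
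$$0=\|D_{\Phi_c(\bS)^*}x\|^2=\prod_{n\leq N}(1-|c_n|^2)\cdot\Big\|D_{\bS^*}\prod_{n\leq N}(I-c_nS_n^*)^{-1}x\Big\|^2.$$
Thus the power series $\sum_{\alpha\in\mathbb Z_+^N}c^\alpha D_{\bS^*}\bS^{*\alpha}x$ vanishes on $\D^N$, and its coefficients are zero. Since $\lambda$ and $N$ were arbitrary, every term on the right of \eqref{mainid} is zero. By (2), $x=0$.

\medskip
(3)$\Rightarrow$(4). Lemma \ref{projection} gives $\fD_{\Phi_\lambda(\bT)^*}\subseteq\cH_\lambda$ for every $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BT}]
The map $\Phi_0$ only changes signs, so (5) says that $\cH_0=\cH$. This is equivalent to (1) by Lemma \ref{criterion}, and to (3) by Lemma \ref{projection}. For $\lambda\in\D_2^\infty$, Lemmas \ref{projection} and \ref{dichotomy} give $\fD_{\Phi_\lambda(\bT)^*}\subseteq\cH_\lambda=\cH_0$, so (4) implies (5). The power series argument above, taken with $\lambda=0$, uses only finitely supported $\mu$, so (3) implies (4).

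It remains to compare (1) and (2). Let $\bV$ be the minimal regular isometric dilation of $\bT$, and put $\mathcal E=\fD_{\bV^*}=\bigcap_n\operatorname{Ker}V_n^*$. By double commutativity the spaces $\bV^\alpha\mathcal E$ are mutually orthogonal. Under (1), the map $\zeta^\alpha x\mapsto\bV^\alpha x$ $(x\in\mathcal E)$ therefore extends to a unitary intertwining $\mathbf M_\zeta$ and $\bV$. Conversely, $\mathbf M_\zeta$ is of Beurling type because $\fD_{\mathbf M_\zeta^*}$ is the space of constant functions.
\end{proof}

\begin{rem}
Separability was used only in (4)$\Rightarrow$(2). In an arbitrary Hilbert space, a given $x$ has a nonzero component in at most countably many members of an orthogonal family of subspaces. One can then list the spaces $\cH_\lambda$ that are not orthogonal to $x$, and continue the list with constant sequences $\nu$ for which $\cH_\nu\perp x$. So conditions (1)--(4) remain equivalent, with $(\lambda^{(k)})$ depending on $x$.
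\end{rem}

\end{document}
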